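# Spin Glass Order in Site Disordered Spin Systems with a Deterministic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Ising spins at Poisson points of $\mathbb R^d$, coupled by a fixed deterministic potential, can have long range spin glass order at positive temperature in every dimension. The potentials have a tail $(\cos\kappa r^\gamma-b)/r^s$, with $s$ slightly below $d$ and $\gamma$ large, and an almost arbitrary short range part. They include pure antiferromagnets whose magnetisation is exactly zero. In a limit of rapid oscillation and high density, the order sets in precisely on the line predicted by the Gaussian variational approximation. The main step shows that the strongly dependent bonds between two distant blocks act on the spins as if they were independent, uniformly in the volume.

## 1. Introduction

The systems studied here have the Hamiltonian

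$$H=-\sum_{i<j}J(x_i-x_j)S_iS_j,\qquad S_i=\pm1, \tag{1.1}$$

where the $x_i$ form a quenched Poisson process of density $\rho$. The positions are the only source of disorder.

Dean and Lancaster [1] treated this model in the Gaussian variational approximation. For every interaction they found a spin glass phase, bounded by the de Almeida–Thouless (AT) line

$$I\equiv\rho\int\frac{d^dk}{(2\pi)^d}\left(\frac{\beta\tilde J(k)}{1-\rho\beta\tilde J(k)}\right)^2=1. \tag{1.2}$$

They also showed that this prediction fails for pure ferromagnets, and noted that simulations of antiferromagnets did not support it. Nieuwenhuizen's earlier lattice theory [2] reduces, at the replica level, to the Sherrington–Kirkpatrick (SK) model in suitable limits. Neither approach establishes order for a given potential in finite dimensions.

Much more is known for independent bonds. The Kac limit gives the SK free energy and local order [3]. Franz [4] recently proved long range order in the power law chain of Kotliar, Anderson and Stein [5], and Okuyama and Ohzeki [6] treated arbitrary dimension. Franz, Parisi and Ricci-Tersenghi [7] proved replica symmetry breaking in the chain. The proofs in [4,7] vary the variances of independent Gaussian bonds. This is not possible in (1.1), where $dN$ coordinates determine all $N(N-1)/2$ bonds. We know of no published proof of spin glass order for (1.1).

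Here we give such a proof for a class of oscillating potentials, and show that (1.2) is asymptotically exact within that class. The potentials resemble the RKKY interaction, except that their wavelength decreases as a power of the distance. We do not settle the fixed wavelength or pure Yukawa cases.

Section 2 defines the model and states the results. Sections 3 and 4 contain the main new argument, which bounds the local fields and then replaces selected bonds by independent ones. Section 5 carries local order to infinite distance. Sections 6 and 7 treat low and high density, and the conclusion lists what remains open. Two appendices prove the oscillatory estimates and a positivity property of the overlap.

## 2. The Model

We take

$$J(x)=J_0(x)+\frac{\cos(\kappa|x|^\gamma)-b}{(1+|x|^2)^{s/2}},\qquad \kappa>0,\quad b\ge0, \tag{2.1}$$

with

$$0<\sigma\equiv d-s<\min(1,d/100),\qquad \gamma\ge\gamma_0(d).$$

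The constant $\gamma_0$ is very large and we have not tried to reduce it. The short range part $J_0$ is even and integrable. Writing $\mathrm{osc}_\delta F(x)=\sup_{|u|\le\delta}|F(x+u)-F(x)|$, we require

$$\int\min(1,\mathrm{osc}_\delta J_0)\,dx\le C_0\,\delta^{1/2}\qquad(\delta\le1).$$

Yukawa potentials of either sign qualify. If $b\ge1$ and $J_0\le0$, the model is a pure antiferromagnet.

### 2.1 Physical Observables

The system occupies $\Lambda=[0,2^n)^d$ with free boundaries. Brackets denote thermal averages, and $\mathbb E$ denotes the disorder average. For two replicas, a cube $B$ and a measurable function $f$, put

$$q_B=\frac1{\rho|B|}\sum_{i\in B}S_i^1S_i^2,\qquad m_f=\frac1{\rho|\Lambda|}\sum_if(x_i)S_i .$$

Let $q$ and $\bar q$ be the lower and upper limits of $\mathbb E\langle|q_\Lambda|\rangle$ as $n\to\infty$. A positive $q$ means long range Edwards–Anderson order, since

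$$\liminf_{n\to\infty}\frac1{(\rho|\Lambda|)^2}\,\mathbb E\sum_{i,j}\langle S_iS_j\rangle^2\ge q^2 .$$

Magnetic order is measured by

$$M=\limsup_{n\to\infty}\mathbb E\langle|m_1|\rangle,\qquad m=\limsup_{n\to\infty}\ \sup_{|f|\le1}\mathbb E\langle|m_f|\rangle .$$

Thus $M$ is the magnetisation, while $m$ also bounds every spin density wave amplitude.

**Theorem 1.** *Fix a potential (2.1). Let $\rho\to0$ with $\hat\beta=\beta\rho^{s/d}$ in a compact subset of $[2,\infty)$. Then*

$$q\ge1-C(\log\hat\beta)^{-1/12}-o(1),$$

*where $C$ depends only on $d$ and $s$. If $b=0$, then $m\to0$ in the same limit. If $b>0$, then $M=0$ at every density and temperature.*

Let $P(t)$ be the limit of $N^{-1}\mathbb E\log Z$ in the SK model with bond variance $t/N$. It is differentiable, and $Q(t)=1-4P'(t)$ is the second moment of the Parisi measure [8]. Moreover $Q(t)>0$ exactly when $t>1$ [9].

**Theorem 2.** *Let $J_0=0$, and fix $b\ge0$ and*

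$$t=\tfrac12\rho\beta^2\int(1+|x|^2)^{-s}dx>0 .$$

*Let $\kappa\to\infty$ and then $\rho\to\infty$. Then $I\to t$, $m\to0$, and*

$$Q(t)\le\liminf q\le\limsup\bar q\le Q(t)^{1/2}.$$

The infinite volume limit is taken first in both theorems. They therefore give $q>0$ at finite, nonzero values of $\rho$, $\beta$ and $\kappa$.

### 2.2 Units and Conventions

We rescale lengths so that $\rho=1$. With $a=\rho^{1/d}$, the parameters $\beta$, $\kappa$ and $J_0(x)$ become $\beta a^s$, $\kappa a^{-\gamma}$ and $a^{-s}J_0(x/a)$. Keeping the old names, we have

$$J=J_0-bA+K,\qquad K=A\cos\varphi,\qquad A=(a^2+|x|^2)^{-s/2},\qquad\varphi=\kappa|x|^\gamma .$$

For every $a$, $A\le|x|^{-s}$ and $|\nabla A|\le s|x|^{-s-1}$.

In both theorems the rescaled parameters satisfy $\kappa\to\infty$ and $\|J_0\|_1\to0$ at bounded $\beta$. We call this the *fast limit*. We may assume that $\kappa\ge1$ and that $\int\min(1,\mathrm{osc}_\delta J_0)\le C_0(\kappa\delta)^{1/2}$ whenever $\kappa\delta\le1$.

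Constants $C,c$ may depend on $d,s,\gamma,b,C_0$ and an upper bound for $\beta$. Unless stated otherwise, they do not depend on $\Lambda$, $a$ or $\kappa$. We fix $k=50000d$ and then take $\gamma_0$ sufficiently large.

Given the occupation numbers of the unit cubes, the positions are independent and uniform in their cubes. We label a spin by its unit cube and its rank there, the ranks being assigned at random. Let $d_{ij}$ be the maximum-norm distance between the lower corners of the unit cubes of $i$ and $j$. For $r\ge2$ a power of two, set

$$T_r(i)=\{j:r\le d_{ij}<2r\}.$$

We also need *hybrid* models, in which the oscillating part $K_{ij}$ of each bond is in one of three states:

* *kept*, meaning unchanged;
* *deleted*, meaning set to zero;
* *dephased*, meaning replaced by $A_{ij}\cos\omega_{ij}$ with an independent uniform angle $\omega_{ij}$.

These choices, and all sets of labels below, may depend on the occupation numbers but on nothing else.

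## 3. Local Fields

Since $J$ is not absolutely integrable, distant spins could in principle produce a very large field at a given site. In this section we show that they almost never do. We use two estimates, proved in Appendix A.

**Lemma 1.** *Let $x,y$ be independent and uniform in cubes of sides $\delta,\delta'$ at distance $\varrho\ge\max(\delta,\delta')$. For every integer $n\ne0$ and every $|g|\le1$,*

$$\mathbb E_y\big|\mathbb E_x\,g(x)e^{in\varphi(x-y)}\big|\le C(\kappa\delta\delta'\varrho^{\gamma-2})^{-1/4}.$$

An *$r$-cell* is a dyadic cube whose side is the largest power of two not exceeding $\kappa^{-1}r^{-3\gamma/4}$. Suppose $x$ is uniform in an $r$-cell and $y$ is uniform in a unit cube at distance at least $r/2$. The amplitude varies by $O(r^{-3\gamma/4})$ across the cell, so Lemma 1 gives

$$\mathbb E_y\big|\mathbb E_x\,g(x)A(x-y)^le^{in\varphi(x-y)}\big|\le C_l\,r^{-\gamma/20}. \tag{3.1}$$

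**Lemma 2.** *Let $D$ be a cube of side $r$ made of unit cubes, and let $U_i\subset T_R(i)$. If $p$ is even and $\gamma\ge60dp$, then*

$$\Big\|\max_S\sum_{i\in D}\Big|\sum_{j\in U_i}K_{ij}S_j\Big|\,\Big\|_p\le C\big(r^{d/2}R^\sigma+r^dR^{\sigma-d/4}\big).$$

Taking $D=\Lambda$ and summing over scales, we find, for any set of bonds with $d_{ij}\ge R$,

$$\mathbb E\max_S\Big|\sum K_{ij}S_iS_j\Big|\le C|\Lambda|R^{\sigma-d/4}. \tag{3.2}$$

Let $r_-$ be the largest power of two not exceeding $r^{1/2}$. The *smooth terms* at scale $r$ are $J_0$, $-bA$, the dephased bonds, and the kept bonds with $d_{ij}<r_-$. Suppose that spins in a cube of side $O(r)$ are moved within their $r$-cells. Then

$$\sum|\text{changes of smooth terms}|\le r^{-4d}\quad\text{except with probability }Cr^{-k}. \tag{3.3}$$

To see this, split the integral at $|x|=\delta^{1/4}$ and use $s>d-1$ to get $\int\min(1,\mathrm{osc}_\delta A)\le C\delta^{1/4}$. The phase of a kept bond with $d_{ij}<r_-$ changes by at most $Cr^{-\gamma/4}$. Together with the assumption on $J_0$, this shows that the sum of the changes, each truncated at one, has mean at most $Cr^{2d-\gamma/8}$. Markov's inequality gives (3.3).

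A *probe* $\xi$ for spin $i$ is either $x_i$ itself, or a fresh uniform point of the cube containing $x_i$ in some dyadic subdivision of the unit cubes. For $U\subset T_r(i)$ define

$$h=\sum_{j\in U}K(\xi-x_j)S_j ,$$

with $h=0$ if the label $i$ is absent. We call $h$ a field of scale $r$.

**Proposition 3.** *In every hybrid model, every field of scale $r$ satisfies*

$$\mathbb E\big\langle \mathbf 1\{|h|>r^{-d/25}\}\big\rangle\le Cr^{-k}.$$

*Proof.* Fix $\Lambda$, and let $\pi(r)$ be the supremum of the left side over all hybrids and fields. Then $\pi(r)=0$ once $r$ exceeds the side of $\Lambda$. We argue by downward induction, and may assume that $r$ is large.

Except with probability $Cr^{-k}$, each unit cube within distance $2r$ of $i$ holds at most $r$ spins, and together they hold at most $Cr^d$. We work on this event.

Resample each $x_j$, $j\in U$, in its $r$-cell, obtaining $x_j'$. Let $G$ and $G'$ be the Gibbs measures before and after. The two sets of positions are exchangeable. The energy difference $\Delta(S)$ has three parts.

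(i) The smooth terms contribute at most one, by (3.3).

(ii) For kept bonds with $r_-\le d_{jl}<r^3$, apply Lemma 2 before and after resampling. Each of the $O(\log r)$ scales contributes at most $Cr^{0.88d}$ in $L^p$. With $p$ large, this part is at most $r^{0.89d}$ for all $S$, except with probability $Cr^{-k}$.

(iii) Kept bonds with $d_{jl}\ge r^3$ have only one end $j$ in $U$. Their contribution is bounded by the fields of scales $R\ge r^3$ at the probes $x_j$ and $x_j'$. Let $\Omega$ be the set of $S$ for which each of these fields is at most $R^{-d/25}$ in modulus. On $\Omega$ this part is at most $Cr^{0.88d}$. A union bound over the possible labels gives

$$\mathbb EG(\Omega^c)+\mathbb EG'(\Omega^c)\le Cr^{d+1}\sum_{R\ge r^3}\pi(R).$$

Outside the exceptional events, therefore, $|\Delta|\le Cr^{0.89d}$ on $\Omega$. For $F=\{|h|>r^{-d/25}\}$ this implies

$$G(F)\le G(\Omega^c)+2G'(\Omega^c)+2e^{Cr^{0.89d}}G'(F). \tag{3.4}$$

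Indeed, the inequality is trivial if $G'(\Omega)<1/2$, and otherwise follows by comparing the two measures on $\Omega$.

Now condition on the cells and on all the disorder other than $(x_j)_{j\in U}$. This fixes $G'$, while for each $S$ the field $h$ is a sum of independent terms of size $O(r^{-s})$. By (3.1) with $y=\xi$, the moduli of their means sum to at most $\frac12r^{-d/25}$, except with probability $Cr^{-k}$. Hoeffding's inequality then bounds the conditional mean of $G'(F)$ by

$$2\exp(-cr^{2s-d-2d/25})\le2\exp(-cr^{0.9d}).$$

This beats the exponential in (3.4), so

$$\pi(r)\le Cr^{-k}+Cr^{d+1}\sum_{R\ge r^3}\pi(R).$$

If $\pi(R)\le C'R^{-k}$ at larger scales, the last term is at most $\frac12C'r^{-k}$ for $r\ge r_0$, with $r_0$ independent of $C'$ and $\Lambda$. Taking $C'\ge\max(2C,r_0^k)$ closes the induction. ∎

## 4. Dephasing the Bonds

### 4.1 Distant Blocks

The roughly $\ell^{2d}$ bonds between two blocks of side $\ell$ are functions of only $O(\ell^d)$ coordinates. Their joint law is therefore far from a product law. Nevertheless, averaged spin observables barely detect the difference.

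**Proposition 4.** *Let $B,B'$ be dyadic cubes of side $\ell$ which do not touch and which lie in a cube of side $\ell^2$. Let $O$ be a function of two replicas and the occupation numbers, with $|O|\le1$. Dephasing all bonds between $B$ and $B'$ changes $\mathbb E\langle O\rangle$ by at most $C/\ell$.*

*Proof.* We may assume that $\ell$ is large. At a cost $C/\ell$ we may also assume that each unit cube of $B$ holds at most $\ell$ spins, that $B'$ holds at most $2\ell^d$, and that at most $C\ell^{100d}$ spins lie within distance $\ell^{100}$ of $B$.

Dephase the bonds from $B$ to $B'$ one spin $i\in B$ at a time. There are at most $\ell^{d+1}$ steps, so it suffices to bound the effect of each by $C\ell^{-4d}$.

Let $G_1$ and $G_2$ be the Gibbs measures before and after the step. Define $G_0$ from $G_1$ by deleting all $K_{ij}$ with $d_{ij}\ge\ell_-$ and resampling $x_i$ in its $\ell$-cell. Given that cell, $G_0$ does not depend on $x_i$. For $\alpha=1,2$ we can write $G_\alpha\propto G_0e^{\beta(Y_\alpha+Z)}$, where

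$$Y_1=S_i\sum_{\ell_-\le d_{ij}<\ell^{100}}K(x_i-x_j)S_j ,$$

and $Y_2$ is the same sum with the bonds to $B'$ dephased. The remainder $Z$ consists of the longer bonds and the changes in the smooth terms.

There is a set $\Omega$ of spin configurations on which

$$|Y_1|,|Y_2|\le C\ell^{-d/50},\qquad|Z|\le C\ell^{-4d},$$

and for which $\mathbb EG_\alpha(\Omega^c)\le C\ell^{-k/2}$, $\alpha=0,1,2$. For the sums involving $K$ this follows from Proposition 3. For the smooth terms it follows from (3.3), taking $\Omega$ empty on the exceptional event.

It remains to check the dephased sum over $B'$. Its angles are independent of $G_0$ and $G_1$. By Hoeffding's inequality it exceeds $\ell^{-d/25}$ with probability at most $2e^{-c\ell^{0.9d}}$ under these measures. Since $G_2\le e^{C\ell^\sigma}G_1$, the required bound holds under $G_2$ as well.

Let $\mathcal P(Y)$ be the Taylor polynomial of degree 200 about $u=0$, evaluated at $u=1$, of

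$$u\mapsto\frac{\langle Oe^{u\beta(Y(S^1)+Y(S^2))}\rangle_0}{\langle e^{u\beta Y}\rangle_0^2}.$$

It is a fixed linear combination of replica averages of $O$ times at most 200 factors of $Y$. If all measures are conditioned on $\Omega$, then $\mathcal P(Y_\alpha)$ differs from $\langle O\rangle_\alpha$ by at most $C\ell^{-4d}$. Since $|Y_\alpha|\le C\ell^{100d}$ everywhere, removing the conditioning gives

$$\mathbb E|\langle O\rangle_\alpha-\mathcal P(Y_\alpha)|\le C\ell^{-4d}+C\ell^{20000d-k/2}\le C\ell^{-4d}.$$

Expand $\mathcal P(Y_1)$ into at most $C\ell^{20000d}$ monomials in the $K(x_i-x_j)$. Their coefficients are bounded and, given the cell, independent of $x_i$. In each monomial, expand the powers of $\cos\varphi(x_i-x_j)$, $j\in B'$, in Fourier modes. The terms in which all these frequencies vanish add up to the average of $\mathcal P(Y_2)$ over the new angles.

Every other term is a bounded coefficient times

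$$g(x_i)A(x_i-x_j)^le^{in\varphi(x_i-x_j)}$$

for some $j\in B'$ and $n\ne0$, with $|g|\le1$ independent of $x_j$. Average first over $x_i$ in its cell and then over $x_j$. By (3.1) the result is $O(\ell^{-\gamma/20})$. The coefficient may depend on $x_j$, but this is harmless because the modulus in (3.1) is inside the second average. For large $\gamma$ the sum of these terms is $O(\ell^{-4d})$. ∎

### 4.2 Bounded Regions

At short distances we use the fast limit instead. Let $D$ be a cube of fixed side made of unit cubes.

First delete the kept bonds that touch $D$ and have $d_{ij}\ge R$. By Proposition 3, their energy is small with high probability both before and after deletion. Comparing the two Gibbs measures on the set where it is small gives

$$\mathbb E\|G-G_{\rm deleted}\|_{\rm TV}\to0\qquad(R\to\infty), \tag{4.1}$$

uniformly in $\Lambda$, $a$, $\kappa$ and the position of $D$.

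**Proposition 5.** *For each set of occupation numbers in $D$, let $\Phi$ be a uniformly continuous function of the numbers $f(x_i)$, $A_{ij}$, $\cos\varphi_{ij}$ with $i,j\in D$, and of the Gibbs distribution of the spins in $D$. Suppose $|\Phi|$ is bounded by a polynomial in the number of these spins. In the fast limit, dephasing any set of kept bonds inside $D$ changes $\mathbb E\Phi$ by $o(1)$. The error is uniform in $\Lambda$, $a$, $|f|\le1$, the position of $D$ and the initial hybrid.*

Here dephasing also replaces $\cos\varphi_{ij}$ by $\cos\omega_{ij}$ in the arguments of $\Phi$.

*Proof.* In both models, apply (4.1) and drop the terms $J_0$ touching $D$. In the remaining bonds with $d_{ij}\ge R$, replace each $x_i\in D$ by the corner of its unit cube. The last two operations change the couplings by a total of mean at most $C|D|(\|J_0\|_1+R^{\sigma-1})$.

The positions in $D$ now enter the Gibbs measure only through bonds with $d_{ij}<R$. Outside an event of arbitrarily small probability, the number and amplitudes of these bonds are bounded. We may therefore restrict the occupation numbers and truncate $A$.

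Then $\Phi$ is a function of boundedly many bounded variables $f(x_i)$, $A_{ij}$, $\cos\varphi_{ij}$, with a modulus of continuity independent of the rest of the system. Approximate it uniformly by a polynomial of bounded degree and bounded coefficients.

Expand in Fourier modes as before. The zero modes give the dephased average. Each other term has, for some $i,j\in D$, the form $g(x_i)g'(x_j)A_{ij}^le^{in\varphi_{ij}}$ with $g,g'$ bounded and $n\neq0$. Divide the two unit cubes into small cubes on which the amplitude is nearly constant, and discard pairs near the diagonal. Lemma 1 shows that the mean of the term tends to zero. Finally let $R\to\infty$. ∎

## 5. From Local to Long Range Order

We now estimate the loss of order from one scale to the next and sum the losses. This strategy goes back to Dyson [10]. Its use for overlaps, including Pei's telescoping of the absolute overlap, is described in [4].

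Let $N_B$ be the number of spins in $B$ and put $\hat q_B=q_B|B|/N_B$, with $\hat q_B=0$ for an empty cube. Write $x_\pm=\max(\pm x,0)$. Appendix B proves that independent bonds align the signs of two block overlaps, whatever other interactions are present.

**Lemma 6.** *Suppose the $n=N_BN_{B'}$ bonds between disjoint cubes $B,B'$ are dephased, with $\beta A_{ij}\ge\alpha$. Condition on everything except their angles. If $\tau=\min(\alpha^2n,n^{1/4})\ge2$, then*

$$\mathbb E\langle(\hat q_B\hat q_{B'})_-\rangle\le C(\log\tau)^{-1/3},$$

*with an absolute constant $C$.*

Let $u(\ell)$ be the average of $\mathbb E\langle|q_B|\rangle$ over the dyadic cubes of side $\ell$ in $\Lambda$. By the triangle inequality, $u$ is nonincreasing. Constants $C_1,c_1$ will depend only on $d$ and $s$.

**Proposition 7.** *Let $L_*\ge C_1$ be a power of two, and suppose $\beta\ge\max(1,a/L_*)^s$. In the fast limit, uniformly over volumes of side at least $L_*$,*

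$$\mathbb E\langle|q_\Lambda|\rangle\ge u(L_*)-C_1(\log L_*)^{-1/12}-o(1).$$

*Proof.* Put $\theta=(d+s)/2d$. Given $L=2^n>L_*$, take $\ell=2^{\lceil\theta n\rceil}$. Then $L\le\ell^2$ and $\ell^{2d}L^{-2s}\ge L^\sigma$.

Divide a cube of side $L$ into cubes of side $\ell$, and let $p_\pm$ be the averages of $(q_B)_\pm$ over them. Then

$$\operatorname{avg}|q_B|-|\operatorname{avg}q_B|=2\min(p_+,p_-)\le2\Big(\operatorname{avg}_{B,B'}(q_Bq_{B'})_-\Big)^{1/2}. \tag{5.1}$$

Touching pairs form a fraction at most $3^d(\ell/L)^d$, and each contributes at most one in expectation.

For the other pairs, let $\eta(\ell)$ be the largest change in $\mathbb E\langle(\hat q_B\hat q_{B'})_-\rangle$ caused by dephasing the bonds between them, over all volumes and positions. Proposition 4 gives $\eta(\ell)\le C/\ell$. Proposition 5 gives $\eta(\ell)\to0$ in the fast limit for each $\ell$.

Both cubes hold at least $\ell^d/2$ spins, except with probability $C_1\ell^{-d}$. The hypothesis on $\beta$ gives $\alpha\ge c_1L^{-s}$, so Lemma 6 applies with $\tau\ge c_1L^\sigma$. Hence, in the original model,

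$$\mathbb E\langle(\hat q_B\hat q_{B'})_-\rangle\le C_1(\log L)^{-1/3}+\eta(\ell).$$

By Cauchy–Schwarz, $\mathbb E\langle(q_Bq_{B'})_-\rangle$ is at most twice the square root of this. Inserting it in (5.1) gives

$$u(\ell)-u(L)\le C_1(\log L)^{-1/12}+C_1\eta(\ell)^{1/4}.$$

Iterate from the side of $\Lambda$ until $\ell\le L_*$. The values of $\log L$ decrease geometrically, so the first terms sum to at most $C_1(\log L_*)^{-1/12}$. The sum of $\eta(\ell)^{1/4}$ over all dyadic $\ell$ tends to zero by dominated convergence. ∎

## 6. Low Density

We now prove Theorem 1. Here $a\le1$ and the rescaled inverse temperature is $\beta=\hat\beta$. The bound on $q$ has content only for large $\beta$. Let $L_*$ be the largest power of two not exceeding $\beta^{1/(2s)}$.

Dephase all bonds inside a cube $B$ of side $L_*$. For $i\ne j$ in $B$,

$$\langle S_iS_j\rangle=\tanh(\beta A_{ij}\cos\omega_{ij}+y),$$

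where $y$ is independent of $\omega_{ij}$ and $\beta A_{ij}\ge c_1\beta^{1/2}$. The probability that $\lambda\cos\omega$ lies in a given unit interval is $O(\lambda^{-1/2})$. Hence the average of $1-\langle S_iS_j\rangle^2$ over the angles is at most $C_1\beta^{-1/4}$.

Since $|q_B|\ge\hat q_B^2N_B/|B|$, Proposition 5 gives

$$u(L_*)\ge1-C_1\beta^{-1/4}-o(1)$$

in the original model. Proposition 7 now gives the stated bound on $q$.

### 6.1 Magnetisation

Suppose first that $b=0$, and divide $\Lambda$ into cubes $D$ of fixed side. By convexity, $\mathbb E\langle m_f^2\rangle$ is at most the average of

$$|D|^{-2}\,\mathbb E\sum_{i,j\in D}f(x_i)f(x_j)\langle S_iS_j\rangle .$$

Delete the long bonds touching $D$ by (4.1), dephase the remaining ones by Proposition 5 in a larger cube, and drop the terms $J_0$ touching $D$. The resulting model is invariant under $S_i\to-S_i$, $\omega_{ij}\to\omega_{ij}+\pi$, for each $i\in D$. The terms with $i\ne j$ therefore vanish, and $m^2\le|D|^{-1}+o(1)$. Since $D$ is arbitrary, $m\to0$.

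For $b>0$ we use the following inequality. If $W\ge0$ is continuous, integrable and positive definite, and $|y_i|\le1$, then

$$\frac1{|\Lambda|}\sum_{i,j}W_{ij}y_iy_j\ge\Big(\int W\Big)\Big(\frac1{|\Lambda|}\sum_iy_i\Big)^2-\epsilon_\Lambda , \tag{6.1}$$

where $\epsilon_\Lambda$ is independent of $y$ and $\mathbb E|\epsilon_\Lambda|\to0$. This is Cauchy–Schwarz for the form defined by $W$, applied to $\sum y_i\delta_{x_i}$ and $\mathbf 1_\Lambda$. The error is small because $W*\mathbf 1_\Lambda$ approaches $\int W$ away from the boundary.

The mean energy vanishes at $\beta=0$ and decreases with $\beta$, so $\langle H\rangle\le0$. The terms $J_0$ and $K$ contribute $O(|\Lambda|)$ in expectation, by integrability and (3.2). The latter holds for every fixed $\kappa>0$ with a different constant. Thus, with $C$ now depending on all the parameters,

$$\mathbb E\Big\langle\sum_{i,j}A_{ij}S_iS_j\Big\rangle\le C|\Lambda|.$$

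The function $A$ is a positive mixture of Gaussians. Let $W$ be the part with widths at most $R$. Both $W$ and $A-W$ are positive definite, so (6.1) gives $M^2\le C/\int W$. As $R\to\infty$, $\int W\to\int A=\infty$. Hence $M=0$, and Theorem 1 is proved. ∎

For example, in three dimensions the pure antiferromagnet

$$J(r)=-\frac{e^{-r}}{4\pi r}-\frac{1-\cos r^\gamma}{(1+r^2)^{1.49}}$$

has $M=0$ and $q>0$ on an open region of the temperature–density plane.

## 7. High Density

We turn to Theorem 2. Put $W=\beta^2A^2/2$, which is positive definite with $\int W=t$. Then $\beta$ is of order $a^{s-d/2}$, and every bond is weak: $\beta A=O(a^{-d/2})$. We use auxiliary dyadic cubes $D$. In this section $o(1)$ refers to the limits $|\Lambda|\to\infty$, $\kappa\to\infty$, $|D|\to\infty$, $a\to\infty$, in that order.

Let $L_*$ be the largest power of two not exceeding $a^{2/3}$, and let $B$ run over cubes of this side. For $|y_i|\le1$,

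$$t\Big(\frac1{|\Lambda|}\sum_iy_i\Big)^2-\epsilon\le\frac1{|\Lambda|}\sum_{i\ne j}W_{ij}y_iy_j\le t\operatorname{avg}_B\Big(\frac1{|B|}\sum_{i\in B}y_i\Big)^2+\epsilon , \tag{7.1}$$

where $\epsilon$ is independent of $y$ and $\mathbb E|\epsilon|=o(1)$. The same holds with $D$ in place of $\Lambda$.

The lower bound is (6.1). For the upper bound, replace $W_{ij}$ by its average over the two cubes, with relative error $O(L_*/a)$. Then apply $2xy\le x^2+y^2$ to the block sums.

### 7.1 Free Energy

Multiply $K$ by $\lambda>0$, add $h\sum f(x_i)S_i$ to the Boltzmann exponent, and write $p(\lambda,h)=|\Lambda|^{-1}\mathbb E\log Z$. We claim that, uniformly in $|f|\le1$,

$$p(\lambda,0)=P(\lambda^2t)+o(1),\qquad p(1,h)\le P(t)+\tfrac12h^2+o(1). \tag{7.2}$$

Let $p_D$ be the same quantity for an isolated cube $D$ with $b=0$. By Proposition 5, its bonds may be dephased.

Since $A$ is positive definite, the term $-bA$ raises $p$ by at most $\beta bA(0)/2=o(1)$. The bonds $K$ between different cubes contribute $o(1)$: the long ones by (3.2), and the short ones as a surface term. Hence $p\le p_D+o(1)$.

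Conversely, at $h=0$, use the product of the Gibbs measures of the isolated cubes as a trial state. Bonds between cubes have zero mean by spin reversal. The term $-bA$ inside a cube has mean $o(1)$, by Proposition 5 and the symmetry used in section 6.1. Hence $p(\lambda,0)\ge p_D(\lambda,0)-o(1)$. The same symmetry and Jensen's inequality give $p_D(1,h)\le p_D(1,0)+h^2/2+o(1)$.

It remains to evaluate $p_D$, for which we follow [3]. Lindeberg replacement [11] turns the dephased bonds into Gaussians of variance $v_{ij}=\lambda^2W_{ij}$, at a cost $O(\beta^3\int A^3)=o(1)$. For Gaussian bonds,

$$\frac{\partial}{\partial v_{ij}}\mathbb E\log Z=\tfrac12\big(1-\mathbb E\langle y_iy_j\rangle\big),\qquad y_i=S_i^1S_i^2 .$$

Interpolate the variances linearly to the constant $\lambda^2t/|D|$. The left side of (7.1) gives $p_D\le P(\lambda^2t)+o(1)$. Interpolate instead to independent SK models on the cubes $B$, with variances $\lambda^2t/|B|$. The right side gives the opposite bound. This proves (7.2).

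By Jensen's inequality and spin reversal, for $h>0$,

$$h\,\mathbb E\langle|m_f|\rangle\le p(1,h)-p(1,0)+\frac{\log2}{|\Lambda|}.$$

Thus $m\le h/2+o(1)$ for every $h>0$, and $m\to0$.

### 7.2 The Overlap

Convexity in $\lambda$ and (7.2) give $\partial_\lambda p(1,0)=2tP'(t)+o(1)$. On the other hand,

$$\partial_\lambda p(1,0)=\frac\beta{|\Lambda|}\,\mathbb E\sum_{i<j}K_{ij}\langle S_iS_j\rangle .$$

By (3.2), we may restrict this sum to $d_{ij}<R$, and let $R\to\infty$ before $a\to\infty$. For a dephased bond, Taylor expansion gives

$$\mathbb E_\omega\,\beta A_{ij}\cos\omega_{ij}\langle S_iS_j\rangle=W_{ij}\,\mathbb E_\omega\big(1-\langle S_iS_j\rangle^2\big)+O(\beta^3A_{ij}^3).$$

Proposition 5 transfers both sides to the original model. Summing over bonds,

$$\frac1{|\Lambda|}\,\mathbb E\sum_{i\ne j}W_{ij}\langle S_iS_j\rangle^2=tQ(t)+o(1).$$

The left side of (7.1) now gives $\bar q^{\,2}\le Q(t)+o(1)$. Since $N_B/|B|\to1$ in $L^2$, the right side gives $u(L_*)\ge Q(t)-o(1)$. For large $a$ we have $\beta\ge(a/L_*)^s$, because $s-d/2>s/3$. Proposition 7 therefore gives $q\ge Q(t)-o(1)$.

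### 7.3 The AT Line

Finally we evaluate (1.2), returning to the original units. By van der Corput's second derivative estimate [12] along one coordinate, the shell $R\le|x|<2R$ contributes at most

$$C\min\big(R^d,\,R^{d-1}(\kappa R^{\gamma-2})^{-1/2}\big)$$

to $|\tilde K|$. Summing over dyadic $R$ shows that $\sup|\tilde K|\to0$ as $\kappa\to\infty$.

Meanwhile $\int K^2\to\frac12\int A^2$. The weight of $\tilde K^2$ thus moves to large wave numbers, where $\tilde A$ tends to zero. Consequently

$$\lim_{\kappa\to\infty}I=t+\rho\int\frac{d^dk}{(2\pi)^d}\left(\frac{\beta b\tilde A}{1+\rho\beta b\tilde A}\right)^2 .$$

The last integrand, including the factor $\rho$, is at most $\min(\rho\beta^2b^2\tilde A^2,1/\rho)$. Since $\rho\beta^2$ is fixed, its integral tends to zero as $\rho\to\infty$. Hence $I\to t$, and Theorem 2 is proved. ∎

The denominator in (1.2) is essential for the antiferromagnet. Without it, the predicted threshold would be $(1+2b^2)t=1$ rather than the correct $t=1$.

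## 8. Conclusions

Random positions alone can produce long range spin glass order in any finite dimension. For a fixed potential (2.1), this happens at every sufficiently low density, at temperatures proportional to $\rho^{s/d}$, whatever the short range part $J_0$. It also happens for pure antiferromagnets, the type of interaction for which the approximation of [1] and simulations disagreed. In the limit of Theorem 2, that approximation locates the onset of order exactly, including the screening of the antiferromagnetic part.

Several questions remain open. We need $s$ close to $d$ and a large exponent $\gamma$, so the Yukawa and RKKY-like examples of [1] are not themselves covered. We have not proved replica symmetry breaking, or followed the order to zero temperature at fixed density. Above the AT line, we show that $q$ tends to zero in the stated limit, not that it vanishes at finite parameters. The same qualification applies to $m$. At low density with $b>0$, only uniform magnetisation has been excluded.

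## Appendix A. Oscillatory Estimates

*Proof of Lemma 1.* This is the standard $TT^*$ argument for oscillatory kernels [12]. Fix all coordinates of $x$ and $y$ except the first, and write the phase as $\psi(x-y)$. On the cubes,

$$\psi''\ge c\kappa\varrho^{\gamma-2},\qquad|\psi'''|\le C\kappa\varrho^{\gamma-3}.$$

The mean square of the inner average is at most

$$\mathbb E_{x,x'}\big|\mathbb E_ye^{in(\psi(x-y)-\psi(x'-y))}\big|.$$

One integration by parts in $y$ bounds the modulus by $C/(\kappa\varrho^{\gamma-2}\delta'|x-x'|)$. The modulus is also at most one, so it is bounded by the square root of this expression. Since $\mathbb E|x-x'|^{-1/2}\le C\delta^{-1/2}$, the lemma follows. ∎

*Proof of Lemma 2.* Suppose first that $r\le R$. Let $n$ be the number of spins in $D$, and $n'$ the number in $\bigcup U_i$. Call the maximum $X$, and put

$$\Gamma_{ii'}=\sum_{j\in U_i\cap U_{i'}}K_{ij}K_{i'j}.$$

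Writing each modulus as a maximum over a sign and using Cauchy–Schwarz in $j$, we get $X^2\le n'\sum_{i,i'}|\Gamma_{ii'}|$. The diagonal terms are at most $Cn'R^{-2s}$.

For $i\ne i'$, expand $\mathbb E\Gamma_{ii'}^p$ at fixed occupation numbers. Terms in which every index $j$ occurs at least twice contribute at most $Cn'^{p/2}R^{-2sp}$. If some $j$ occurs once, the term has the form $g(x_i)g'(x_j)K_{ij}$, and (3.1) bounds its mean by $CR^{-\gamma/20}$. Thus

$$\|\Gamma_{ii'}\|_p\le C\big(n'^{1/2}R^{-2s}+n'R^{-3d}\big).$$

Averaging over the Poisson occupation numbers gives

$$\|X^2\|_p\le CR^{2\sigma}\big(r^d+r^{2d}R^{-d/2}\big),$$

as required. If $r>R$, cover $D$ by $O((r/R)^d)$ cubes of side $R$ and add the bounds. ∎

## Appendix B. Positivity of the Overlap

The following is a variant of Talagrand's positivity principle [13], which in its usual form needs perturbations of all orders. We include a proof because we need a rate, a purely linear perturbation and an arbitrary reference measure.

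**Lemma 8.** *Let $\mu$ be a finitely supported probability measure on the unit sphere of $\mathbb R^n$. Tilt it by $e^{g\cdot v}$, where $g$ has independent centred Gaussian coordinates of variance $V\ge2$. Then*

$$\mathbb E\langle(v^1\cdot v^2)_-\rangle\le C(\log V)^{-1/3},$$

*with an absolute constant $C$.*

*Proof.* For replicas in fields $g$ and $g'$, define

$$X_\lambda(g,g')=\lambda^{-1}\log\langle e^{-\lambda v\cdot v'}\rangle_{g,g'},\qquad X_\lambda(g)=X_\lambda(g,g).$$

The function $X_\lambda(g)$ lies in $[-1,1]$, is nondecreasing in $\lambda$, and has gradient at most $4/\lambda$.

*Step 1.* If $g,g'$ are independent with the same variance $\tau$, then

$$\mathbb EX_\lambda(g,g)\le\mathbb EX_\lambda(g,g'). \tag{B.1}$$

This holds for vectors of any length. To prove it, let $\nu$ be the law of $(v,v')$ with the extra weight $e^{-\lambda v\cdot v'}$. The derivative of $\mathbb EX_\lambda$ with respect to the correlation of the fields is

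$$\frac\tau\lambda\,\mathbb E\big[\nu(v\cdot v')-\nu(v)\cdot\nu(v')\big].$$

The bracket, multiplied by $-\lambda$, is the symmetrised relative entropy between $\nu$ and the product of its marginals. The derivative is therefore nonpositive.

*Step 2.* Let $N\ge2$ be an integer, $\lambda\ge N^2$ and $\tau=N^7\lambda^2$. For independent fields $g_1,\dots,g_N$ of variance $\tau$, we claim that

$$\mathbb E\min_lX_\lambda(g_l)\le C/N. \tag{B.2}$$

Form a mixture of $N$ copies of $\mu$ in mutually orthogonal spaces. Give each copy one further coordinate of its own, equal to $N^{-1/2}$. The overlap is then $v\cdot v'+1/N$ within a copy and zero between copies. Apply (B.1) to this mixture.

With equal fields, some copy has weight at least $1/N$. The left side is therefore at least

$$\mathbb E\min_lX_\lambda(g_l)-\frac1N-\frac{2\log N}\lambda .$$

With independent fields, the heaviest copies in the two systems coincide with probability $1/N$. Each log weight contains an independent Gaussian of variance $\tau/N$. The probability that two log weights in one system lie within $\lambda$ is thus at most $CN^2\lambda(N/\tau)^{1/2}=C/N$.

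Outside these events, the replicas occupy the same copy with probability at most $2e^{-\lambda}$, and so $X_\lambda\le(\log3)/\lambda$. On these events $X_\lambda\le1$. This proves (B.2).

*Step 3.* Take $N=\lfloor(\frac1{12}\log V)^{1/3}\rfloor$. We may assume $N\ge2$. Put $\lambda_j=N^{2+6j}$. By monotonicity there is a $j<N^2$ such that $\lambda=\lambda_j$ and $\lambda'=\lambda_{j+1}$ satisfy

$$\mathbb E(X_{\lambda'}-X_\lambda)\le2/N^2 .$$

Since $\tau=N^7\lambda^2\le V$, we can split $g=g_0+g_1$ into independent parts, with $g_1$ of variance $\tau$. Let $Y=\mathbb E[X_{\lambda'}\mid g_0]$. The Gaussian Poincaré inequality gives

$$\mathbb E\big[|X_{\lambda'}-Y|\,\big|\,g_0\big]\le4\sqrt\tau/\lambda'=4N^{-5/2}.$$

Apply (B.2) to $\mu$ tilted by $g_0$, and use

$$\min_lX_\lambda(g_0+g_l)\ge Y-\sum_l|X_\lambda(g_0+g_l)-Y| .$$

This gives

$$Y\le C/N+N\,\mathbb E[X_{\lambda'}-X_\lambda\mid g_0].$$

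Hence $\mathbb E(X_{\lambda'})_+\le C/N$. Finally, Jensen's inequality gives

$$\langle(v^1\cdot v^2)_-\rangle\le\frac1{\lambda'}\log\big(1+e^{\lambda'X_{\lambda'}}\big)\le(X_{\lambda'})_++\frac{\log2}{\lambda'},$$

which proves the lemma. ∎

*Proof of Lemma 6.* We may assume $\tau$ is large. Put $\varepsilon=(\tau/n)^{1/2}\le\alpha$. Divide the range of each $\beta A_{ij}\cos\omega_{ij}$ into equal intervals of length between $\varepsilon$ and $2\varepsilon$, and condition on the interval in which it falls.

The bonds remain independent, and each has variance at least $c\varepsilon^2$. Indeed, the arcsine density varies by a bounded factor on each interior interval, and is comparable to an inverse square root on the two end intervals.

Replace the bonds one at a time by Gaussians with the same means and variances [11]. Third derivatives of the Gibbs average are bounded, so the total error is at most $Cn\varepsilon^3\le C\tau^{-1/2}$.

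Now split an independent centred Gaussian of variance $c\varepsilon^2$ from each bond, and condition on the remainder. These Gaussians form a field of variance $c\tau$ acting on the unit vectors

$$v=n^{-1/2}(S_iS_j)_{i\in B,\,j\in B'}.$$

Since $v^1\cdot v^2=\hat q_B\hat q_{B'}$, Lemma 8 completes the proof. ∎

## References

[1] D. S. Dean and D. Lancaster, *Site disordered spin systems in the Gaussian variational approximation*, cond-mat/9606033; see also cond-mat/9602070.

[2] Th. M. Nieuwenhuizen, Europhys. Lett. **24**, 797 (1993); Th. M. Nieuwenhuizen and C. N. A. van Duin, *Theory of site-disordered magnets*, cond-mat/9804143.

[3] F. Guerra and F. L. Toninelli, J. Phys. A **36**, 10987 (2003); S. Franz and F. L. Toninelli, cond-mat/0310356 and cond-mat/0404132.

[4] S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.

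[5] G. Kotliar, P. W. Anderson and D. L. Stein, Phys. Rev. B **27**, 602 (1983).

[6] M. Okuyama and M. Ohzeki, preprint (December 2026), as reported in the introduction of [4].

[7] S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081.

[8] M. Talagrand, Ann. Math. **163**, 221 (2006), and J. Funct. Anal. **231**, 269 (2006); D. Panchenko, Electron. Commun. Probab. **13**, 241 (2008).

[9] M. Aizenman, J. L. Lebowitz and D. Ruelle, Commun. Math. Phys. **112**, 3 (1987); F. L. Toninelli, Europhys. Lett. **60**, 764 (2002).

[10] F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).

[11] S. Chatterjee, *A simple invariance theorem*, math/0508213; P. Carmona and Y. Hu, Ann. Inst. H. Poincaré Probab. Stat. **42**, 215 (2006).

[12] E. M. Stein, *Harmonic Analysis*, Princeton University Press (1993), chapters VIII and IX.

[13] M. Talagrand, *Spin Glasses: A Challenge for Mathematicians*, Springer (2003); D. Panchenko, Electron. Commun. Probab. **12**, 401 (2007).
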